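\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short proof of sharp decay for critical Dirac equations]{A short proof of sharp decay estimates for critical Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borrelli and Frank on the regularity and the asymptotics of solutions of critical Dirac equations on $\R^n$, $n\geq 2$. Boundedness and the sharp decay rate follow together from one truncation, at a large multiple of $(1+|x|)^{1-n}$. No higher integrability result, iteration or Kelvin transform is needed. The proof also gives the leading coefficient at infinity and the optimal order of the remainder.
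\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

The subject of this note is the behavior of solutions of
\begin{equation}\label{eq:dirac}
\cD\psi=h(x,\psi)\,\psi \qquad\text{on}\ \R^n \,,\quad n\geq 2\,,
\end{equation}
when the right side has critical growth. The relevant exponents are
$$
q:=2^\sharp=\frac{2n}{n-1} \qquad\text{and}\qquad p:=q-1=\frac{n+1}{n-1}\,.
$$
The model case $h(x,z)=|z|^{q-2}$ governs concentration in the spinorial Yamabe problem \cite{Is}, and cubic systems in the plane arise in the study of waves in honeycomb structures \cite{ArSp}. Borrelli and Frank \cite[Theorem 1.1]{BoFr} determined the decay of all $L^q$ solutions of \eqref{eq:dirac}. Our aim is to prove their theorem, in its full generality, by a simpler method.

Let us fix the notation. We are given Hermitian $N\times N$ matrices $\alpha_1,\ldots,\alpha_n$, with $N$ even, such that $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{j,k}$, and we set $\cD:=-\I\bal\cdot\nabla$. Thus $(\bal\cdot x)^2=|x|^2$ and $\cD^2=-\Delta$. For $x\neq 0$ we consider the unitary matrix
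\begin{equation}\label{eq:defu}
\cU(x):=\I\,\frac{\bal\cdot x}{|x|}\,\beta\,,
\qquad\text{where}\quad
\beta:=\begin{pmatrix} I_{N/2} & 0\\ 0 & -I_{N/2}\end{pmatrix}.
\end{equation}
For the block-antidiagonal $\alpha_j$ chosen in \cite{BoFr}, this is the matrix called $\cU(x)$ there, both for $n=2$ and for $n\geq 3$. The particular choice will not matter to us.

The only hypothesis on the function $h:\R^n\times\C^N\to\C^{N\times N}$ is that, for some $\Lambda<\infty$,
\begin{equation}\label{eq:hass}
\|h(x,z)\|\leq\Lambda\, |z|^{q-2} \qquad\text{for all}\ x\in\R^n \,,\ z\in\C^N \,.
\end{equation}
Here $\|\cdot\|$ is the operator norm. By a weak solution we mean a function $\psi\in L^q(\R^n,\C^N)$ such that $h(\cdot,\psi)\psi$ is measurable and \eqref{eq:dirac} holds in the sense of distributions.

\begin{thm}\label{thm:main}
Let $h$ satisfy \eqref{eq:hass} and let $\psi\in L^q(\R^n,\C^N)$ solve \eqref{eq:dirac} weakly. Then, after a change on a null set, $\psi$ is bounded and belongs to $C^{0,\theta}(\R^n,\C^N)$ for every $0<\theta<1$. Moreover, there are $\Psi\in\C^N$ and $C<\infty$ such that
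\begin{equation}\label{eq:asymp}
\left|\psi(x)-|x|^{1-n}\,\cU(x)\Psi\right|\leq\frac{C}{1-\theta}\,|x|^{1-n-\theta}
\qquad\text{for all}\ |x|\geq 1 \,,\ 0\leq\theta<1\,.
\end{equation}
The vector $\Psi$ is given by the absolutely convergent integral
\begin{equation}\label{eq:Psi}
\Psi=\frac{1}{|\Sph^{n-1}|}\,\beta\int_{\R^n}h(y,\psi(y))\,\psi(y)\,dy\,.
\end{equation}
\end{thm}

This is the theorem of Borrelli and Frank, supplemented by formula \eqref{eq:Psi} and by the dependence of the constant on $\theta$. Both come out of the proof at no extra cost. Taking $\theta=1-(1+\ln|x|)^{-1}$ in \eqref{eq:asymp} yields
\begin{equation}\label{eq:log}
\left|\psi(x)-|x|^{1-n}\,\cU(x)\Psi\right|\leq eC\,|x|^{-n}\,(1+\ln|x|)
\qquad\text{for all}\ |x|\geq 1\,,
\end{equation}
and Remark \ref{rem:sharp} shows that the logarithm cannot be dropped.

The idea of the proof is as follows. The modulus $u=|\psi|$ is bounded by a constant times the Riesz potential of $u^p$. We cut $u$ at the height $t\rho$, where $\rho(x)=(1+|x|)^{1-n}$. The part of $u$ below this height generates a potential of size only $o(t)\rho$ as $t\to\infty$. Therefore the excess $(u-t\rho)_+$ satisfies an inequality of the same form as $u$. Such an inequality has no non-trivial solutions of small $L^q$ norm, so $u\leq t\rho$ for large $t$. The rest of the theorem can then be read off from the Green's function.

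Apart from the fundamental solution of the Laplacian, the only result we quote is one case of the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiLo}. With
$$
If(x):=\int_{\R^n}\frac{f(y)}{|x-y|^{n-1}}\,dy\,,
$$
it states that $\|If\|_{2n/(n-1)}\leq C_n\|f\|_{2n/(n+1)}$ or, equivalently,
\begin{equation}\label{eq:hls}
\|I(v^p)\|_q\leq C_n\|v\|_q^p \qquad\text{for all}\ 0\leq v\in L^q(\R^n)\,.
\end{equation}

\subsection{Relation to earlier work}

The proof in \cite{BoFr} starts from an integral equation and has three further stages. A duality argument, based on ideas from \cite{JaSo}, gives integrability beyond the exponent $q$. A bootstrap then leads to boundedness and H\"older continuity. Finally, the Kelvin transform of the spinor is shown to solve an equation of the same type, also across the origin, and the regularity result is applied to it. We keep the integral equation and dispense with these three stages.

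There are several variants of the first stage. Frank and Loss \cite[Theorem 2.1]{FrLo} give a shorter form of the duality argument for zero modes. Li and Tang \cite[Lemma 3.1]{LiTa} use a contraction in the intersection of two Lebesgue spaces, followed by a bootstrap. For scalar integral equations, see the Br\'ezis--Kato type theorem of Li \cite[Theorem 1.3]{Li} and the regularity lifting method in \cite{ChLi}. These arguments treat $h(\cdot,\psi)$, or its scalar analogue, as a given potential in a critical Lebesgue space. They therefore reach only finite exponents, and boundedness and decay require separate steps. For the decay, one can perform the Kelvin transform on the integral equation, as in \cite{Lieb,Li} and recently in \cite{LiZe}. Alternatively, one can combine weak Lebesgue bounds with a preliminary, non-sharp decay estimate, as in \cite{Ve}. By keeping the nonlinear structure, we obtain boundedness and decay in one step and never leave the exponent $q$.

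The ingredients of our argument are classical. Truncation at a level goes back to De Giorgi and Stampacchia \cite{St}, although here there is no iteration over levels. The use of \eqref{eq:hls} to make a small positive part vanish is familiar from the method of moving planes in integral form of Chen, Li and Ou \cite{ChLiOu}. Step 1 in the proof of Proposition \ref{prop:decay} is a weighted form of the usual proof that $I$ maps the Lorentz space $L^{n,1}$ to $L^\infty$. Sait\=o and Umeda \cite{SaUm} derived asymptotics from the integral equation for three-dimensional zero modes, assuming pointwise decay of the potential, and Section \ref{sec:proof} is in the same spirit. What we have not found in the literature is the truncation argument of Section \ref{sec:decay} that combines these ideas.

\subsection{Outline of the paper}

Section \ref{sec:integral} reduces \eqref{eq:dirac} to an integral equation. Section \ref{sec:decay}, which is the heart of the matter, contains the pointwise bound. In Section \ref{sec:proof} we deduce H\"older continuity and the asymptotics from a single inequality for the Green's function. We write $\jp{x}:=1+|x|$, and $B_R$ is the ball of radius $R$ about the origin.

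\section{An integral equation}\label{sec:integral}

Let $G$ be the standard fundamental solution of $-\Delta$ on $\R^n$ and put
\begin{equation}\label{eq:green}
\Gamma(x):=-\I\bal\cdot\nabla G(x)=\frac{\I}{|\Sph^{n-1}|}\,\frac{\bal\cdot x}{|x|^n}
=\frac{|x|^{1-n}}{|\Sph^{n-1}|}\,\cU(x)\beta\,.
\end{equation}
The following representation is well known. We prove it by a cut-off, which is also how it is localized in \cite{LiTa}.

\begin{lemma}\label{lem:integral}
If $\psi\in L^q(\R^n,\C^N)$ and $F:=\cD\psi\in L^{q/p}(\R^n,\C^N)$, then $\psi=\Gamma*F$ almost everywhere.
\end{lemma}

\begin{proof}
Every compactly supported distribution $f$ satisfies $\Gamma*\cD f=G*\cD^2f=f$. We apply this to $f=\eta_R\psi$, where $\eta_R=\eta(\cdot/R)$ and $\eta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. This gives
$$
\psi=\Gamma*(\eta_RF)-\I\,\Gamma*\big((\bal\cdot\nabla\eta_R)\psi\big)
\qquad\text{almost everywhere in}\ B_{R/2}\,.
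$$
Since $\nabla\eta_R$ vanishes on $B_R$, the last term is bounded on $B_{R/2}$ by a constant times
$$
R^{-n}\int_{B_{2R}}|\psi|\,dy\leq |B_2|^{1-1/q}\,R^{-n/q}\,\|\psi\|_q\,.
$$
By dominated convergence, the first term tends to $\Gamma*F$ wherever $I|F|<\infty$, and this is almost everywhere by \eqref{eq:hls}. It remains to let $R\to\infty$ along the integers.
\end{proof}

\section{Boundedness and decay}\label{sec:decay}

This section deals with scalar functions only. We set
$$
\rho(x):=\jp{x}^{1-n}\,,\qquad\text{so that}\qquad
\rho(x)^p=\jp{x}^{-n-1}\,,\quad \rho(x)^q=\jp{x}^{-2n}\,,
$$
and we denote by $C$ various constants that depend only on $n$. We first estimate the potential generated by a set.

\begin{lemma}\label{lem:set}
For every measurable $E\subset\R^n$,
$$
I(\rho^p\mathbf 1_E)\leq C\left(\int_E\rho^q\,dy\right)^{1/n}\rho \qquad\text{on}\ \R^n\,.
$$
\end{lemma}

\begin{proof}
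Let $\mu:=\int_E\rho^q\,dy$, which is finite and may be assumed positive. Fix $x$ and let $B$ be the ball with center $x$ and radius $\jp{x}/2$.

On $B$ we have $\jp{x}/2\leq\jp{y}\leq 2\jp{x}$, and hence $|E\cap B|\leq C\jp{x}^{2n}\mu$. Among all sets of a given measure, the integral of $|x-y|^{1-n}$ is largest over a ball centered at $x$. Thus
$$
\int_{E\cap B}\frac{\rho(y)^p}{|x-y|^{n-1}}\,dy\leq C\jp{x}^{-n-1}\,|E\cap B|^{1/n}\leq C\mu^{1/n}\rho(x)\,.
$$
Outside $B$ we have $|x-y|^{1-n}\leq 2^{n-1}\rho(x)$. Moreover, distinguishing between $\jp{y}\leq R$ and $\jp{y}>R$,
$$
\int_E\rho^p\,dy\leq R^{n-1}\mu+\int_{\{\jp{y}>R\}}\jp{y}^{-n-1}\,dy\leq R^{n-1}\mu+CR^{-1}\,.
$$
For $R=\mu^{-1/n}$ the right side is $C\mu^{1/n}$, so $E\setminus B$ also contributes at most $C\mu^{1/n}\rho(x)$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $0\leq u\in L^q(\R^n)$ satisfy $u\leq A\,I(u^p)$ almost everywhere, for some constant $A>0$. Then there is a $t<\infty$ such that $u\leq t\rho$ almost everywhere.
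\end{proposition}

\begin{proof}
For $t>0$ we write $u=u_t+v_t$ with
$$
u_t:=\min\{u,t\rho\}\,,\qquad v_t:=(u-t\rho)_+\,,
$$
and we put
$$
E_t:=\{u>t\rho\}\,,\qquad m(t):=\int_{E_t}u^q\,dy\,.
$$
The function $m$ is bounded and, by dominated convergence, $m(t)\to0$ as $t\to\infty$.

\emph{Step 1.} We show that $2^pA\,I(u_t^p)\leq t\rho$ on $\R^n$ for all sufficiently large $t$.

We have
$$
u_t^p=p\int_0^ts^{p-1}\rho^p\,\mathbf 1_{E_s}\,ds
\qquad\text{and}\qquad
\int_{E_s}\rho^q\,dy\leq s^{-q}\,m(s)\,.
$$
Since $p-1=q/n$, Tonelli's theorem and Lemma \ref{lem:set} give
$$
I(u_t^p)\leq C\rho\int_0^ts^{p-1}\left(s^{-q}m(s)\right)^{1/n}ds=C\rho\int_0^tm(s)^{1/n}\,ds\,.
$$
The last integral is $o(t)$ as $t\to\infty$, which proves the claim.

\emph{Step 2.} We show that $v_t=0$ for all sufficiently large $t$.

From $u^p\leq2^p(u_t^p+v_t^p)$ and Step 1 we obtain $u\leq t\rho+2^pA\,I(v_t^p)$ for large $t$, and therefore
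$$
v_t\leq2^pA\,I(v_t^p)\,.
$$
By \eqref{eq:hls} and $\|v_t\|_q^q\leq m(t)$, it follows that
$$
\|v_t\|_q\leq CA\,\|v_t\|_q^p\leq CA\,m(t)^{1/n}\,\|v_t\|_q\,.
$$
Since $\|v_t\|_q<\infty$, this forces $v_t=0$ as soon as $CA\,m(t)^{1/n}<1$.
\end{proof}

\section{A kernel estimate and proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:kernel}
There is a $C$, depending only on $n$, such that for all $a,b\in\R^n\setminus\{0\}$ and $0\leq\theta\leq1$,
$$
\|\Gamma(a)-\Gamma(b)\|\leq C\,|a-b|^\theta\left(|a|^{1-n-\theta}+|b|^{1-n-\theta}\right).
$$
\end{lemma}

\begin{proof}
We may assume $|a|\leq|b|$. Then the left side is at most $C|a|^{1-n}$. If $|a-b|\leq|a|/2$, it is also at most $C|a|^{-n}|a-b|$, by the mean value inequality. In either case it is bounded by $C|a|^{1-n}\min\{1,|a-b|/|a|\}\leq C|a|^{1-n}(|a-b|/|a|)^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
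Constants may now depend on $n$, $\Lambda$ and $\psi$, but not on $\theta\in[0,1)$.

\emph{Step 1. Decay.} The function $F:=h(\cdot,\psi)\psi$ satisfies $|F|\leq\Lambda|\psi|^p$, so $F\in L^{q/p}$. By Lemma \ref{lem:integral} we have $\psi=\Gamma*F$, and thus $|\psi|\leq C\,I(|\psi|^p)$ almost everywhere. Proposition \ref{prop:decay} yields
\begin{equation}\label{eq:decay}
|\psi(y)|\leq C\jp{y}^{1-n}\qquad\text{and hence}\qquad|F(y)|\leq C\jp{y}^{-n-1}
\end{equation}
for almost every $y$. In particular, $F\in L^1\cap L^\infty$. So $\Gamma*F$ is defined everywhere and bounded, and we take it as our representative of $\psi$.

\emph{Step 2. H\"older continuity.} We use Lemma \ref{lem:kernel} with $a=x-y$ and $b=x'-y$, and split the resulting integral at $|z-y|=1$. This gives, for all $x,x'\in\R^n$,
$$
|\psi(x)-\psi(x')|\leq C|x-x'|^\theta\sup_{z\in\R^n}\int_{\R^n}\frac{|F(y)|\,dy}{|z-y|^{n-1+\theta}}
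\leq C|x-x'|^\theta\left(\frac{\|F\|_\infty}{1-\theta}+\|F\|_1\right).
$$

\emph{Step 3. Asymptotics.} Define $\Psi$ by \eqref{eq:Psi}. According to \eqref{eq:green}, we have $|x|^{1-n}\,\cU(x)\Psi=\Gamma(x)\int_{\R^n}F\,dy$. Lemma \ref{lem:kernel} with $a=x-y$ and $b=x$, together with \eqref{eq:decay}, gives
$$
\left|\psi(x)-|x|^{1-n}\,\cU(x)\Psi\right|
\leq C\int_{\R^n}\left(|x-y|^{1-n-\theta}+|x|^{1-n-\theta}\right)\jp{y}^{-n-1+\theta}\,dy\,.
$$
The region $|x-y|\geq|x|/2$ contributes at most
$$
C|x|^{1-n-\theta}\int_{\R^n}\jp{y}^{-n-1+\theta}\,dy\leq\frac{C}{1-\theta}\,|x|^{1-n-\theta}\,.
$$
In the region $|x-y|<|x|/2$ we have $\jp{y}\geq|x|/2$, so it contributes at most
$$
C|x|^{-n-1+\theta}\int_{\{|x-y|<|x|/2\}}|x-y|^{1-n-\theta}\,dy\leq\frac{C}{1-\theta}\,|x|^{-n}\,.
$$
Since $|x|^{-n}\leq|x|^{1-n-\theta}$ for $|x|\geq1$, this proves \eqref{eq:asymp}.
\end{proof}

\begin{remark}\label{rem:sharp}
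The remainder in \eqref{eq:log} is optimal in the class \eqref{eq:hass}. To see this, fix a unit vector $\xi\in\C^N$. The standard bubble $\psi_0=(1+|x|^2)^{-n/2}(1+\I\bal\cdot x)\xi$ (see, e.g., \cite{FrLo}) satisfies
$$
|\psi_0|=(1+|x|^2)^{(1-n)/2}\,,\qquad \cD\psi_0=\frac{n\,\psi_0}{1+|x|^2}\,,\qquad
\psi_0=|x|^{1-n}\,\cU(x)\beta\xi+O(|x|^{-n})\,.
$$
Let $\ell$ be a smooth real function that vanishes near the origin and equals $\ln|x|$ for $|x|\geq2$, and put $\psi=\psi_0+\varepsilon\,\ell\,(\partial_1\Gamma)\xi\in L^q$. For small $\varepsilon>0$ we have $|\psi|\geq|\psi_0|/2$. Since $\cD\partial_1\Gamma=0$ away from the origin, we also have $|\cD\psi|\leq C\jp{x}^{-n-1}\leq C'|\psi|^p$. Therefore $\psi$ solves \eqref{eq:dirac} with
$$
h(x,z)=|z|^{q-2}\,|\psi(x)|^{-q}\,(\cD\psi)(x)\,\psi(x)^*\,,
$$
and this $h$ satisfies \eqref{eq:hass}. Here $\Psi=\beta\xi$, and
$$
|\partial_1\Gamma(x)\xi|=\frac{|x|^{-n}}{|\Sph^{n-1}|}\left(1+n(n-2)\frac{x_1^2}{|x|^2}\right)^{1/2}\geq\frac{|x|^{-n}}{|\Sph^{n-1}|}\,.
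$$
So the left side of \eqref{eq:log} is exactly of order $|x|^{-n}\ln|x|$ as $|x|\to\infty$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{ArSp}
{\sc J.~Arbunich and C.~Sparber}, {\em Rigorous derivation of nonlinear Dirac equations for wave propagation in honeycomb structures}, J. Math. Phys., 59 (2018), 011509.

\bibitem{BoFr}
{\sc W.~Borrelli and R.~L. Frank}, {\em Sharp decay estimates for critical Dirac equations}, Trans. Amer. Math. Soc., 373 (2020), pp.~2045--2070; arXiv:1809.01417.

\bibitem{ChLi}
{\sc W.~Chen and C.~Li}, {\em Methods on nonlinear elliptic equations}, American Institute of Mathematical Sciences, Springfield, MO, 2010.

\bibitem{ChLiOu}
{\sc W.~Chen, C.~Li, and B.~Ou}, {\em Classification of solutions for an integral equation}, Comm. Pure Appl. Math., 59 (2006), pp.~330--343.

\bibitem{FrLo}
{\sc R.~L. Frank and M.~Loss}, {\em Which magnetic fields support a zero mode?}, J. Reine Angew. Math., 788 (2022), pp.~1--36; arXiv:2012.13646.

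\bibitem{Is}
{\sc T.~Isobe}, {\em Nonlinear Dirac equations with critical nonlinearities on compact Spin manifolds}, J. Funct. Anal., 260 (2011), pp.~253--307.

\bibitem{JaSo}
{\sc E.~Jannelli and S.~Solimini}, {\em Concentration estimates for critical problems}, Ricerche Mat., 48 (1999), pp.~233--257.

\bibitem{LiTa}
{\sc T.~Li and Z.~Tang}, {\em Blow-up analysis and compactness for critical Dirac equations on $\Sph^n$}, preprint (2026), arXiv:2610.33507.

\bibitem{Li}
{\sc Y.~Y. Li}, {\em Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc., 6 (2004), pp.~153--180.

\bibitem{LiZe}
{\sc Z.~Li and X.~Zeng}, {\em Critical optimizers for the finite-rank fractional Lieb--Thirring inequality}, preprint (2026), arXiv:2610.41148.

\bibitem{Lieb}
{\sc E.~H. Lieb}, {\em Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2), 118 (1983), pp.~349--374.

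\bibitem{LiLo}
{\sc E.~H. Lieb and M.~Loss}, {\em Analysis}, vol.~14 of Graduate Studies in Mathematics, American Mathematical Society, Providence, RI, second~ed., 2001.

\bibitem{SaUm}
{\sc Y.~Sait\=o and T.~Umeda}, {\em The asymptotic limits of zero modes of massless Dirac operators}, Lett. Math. Phys., 83 (2008), pp.~97--106; arXiv:0707.3008.

\bibitem{St}
{\sc G.~Stampacchia}, {\em Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier (Grenoble), 15 (1965), pp.~189--258.

\bibitem{Ve}
{\sc J.~V\'etois}, {\em Decay estimates and a vanishing phenomenon for the solutions of critical anisotropic equations}, Adv. Math., 284 (2015), pp.~122--158; arXiv:1410.0634.

\end{thebibliography}

\end{document}
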